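# A second-moment proof of the minimax theorem for batched bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perchet, Rigollet, Chassang and Snowberg proved that a two-armed bandit can be played in $M$ batches with regret $T^{1/(2-2^{1-M})}$ times a logarithmic factor. We give a one-page proof that uses only the variance of a sample mean and the Cauchy–Schwarz inequality. It removes the logarithmic factor, holds for every $M$ and $T$, and requires only bounded variance. This determines the minimax regret up to a universal constant. Since the proof uses a different policy, we also give an independent short proof for the original policy on its original grid.

## 1. Setting and results

Two arms produce independent i.i.d. reward sequences with means $\mu_1,\mu_2$. In the analysis we label the arms so that $\Delta=\mu_1-\mu_2\in[0,1]$. The regret over $T\ge2$ rounds is
$$R_T=\Delta\,\mathbb E[\text{number of pulls of arm 2}].$$
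An *$M$-batch policy* splits the rounds in advance into at most $M$ consecutive batches. Its pulls in a batch depend only on rewards from earlier batches. Write
$$\beta=\frac1{2-2^{1-M}}=\frac12+\frac1{2(2^M-1)},\qquad \alpha=\frac14-\frac{3}{4(2^M-1)}.$$

### Previous results

The main minimax theorem of Perchet et al. is the following.

**Theorem P** ([1, Theorem 3]). *Suppose that the rewards are 1-sub-Gaussian, $M\ge2$, and $2^M\le\log(2T)/6$. The explore-then-commit policy on the minimax grid, both defined in Section 3, satisfies*
$$\sup_{0\le\Delta\le1}R_T\lesssim T^{\beta}\log^{\alpha}\!\big(T^{1/(2^M-1)}\big).$$
*If at least $\log_2\log T$ batches are available, it achieves regret $O(\sqrt T)$.*

The same paper proves a lower bound of order $T^\beta$. For three batches, for example, the two bounds are $T^{4/7}\log^{1/7}T$ and $T^{4/7}$.

The proof of Theorem P in [1] establishes a maximal inequality by Doob's inequality and peeling. It then proves two testing lemmas, a regret decomposition, and two technical lemmas on a nonlinear recursion for the grid.

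I know of no simpler published proof at this strength. Gao, Han, Ren and Zhou [2, Theorem 4] give a short elimination argument for $K$ arms. For two arms it yields $T^\beta\sqrt{\log T}$, which implies neither assertion of Theorem P. The earlier result of Cesa-Bianchi, Dekel and Shamir [3], for $O(\log\log T)$ batches, also has an unbounded factor in addition to $\sqrt T$. The recent bounds of Qiao and Wu [4] for externally imposed grids carry logarithmic factors as well.

### What is new

**Theorem A.** *For every $T\ge2$ and $M\ge1$ there is a deterministic $M$-batch policy such that*
$$R_T\le112\,T^{\beta}$$
*whenever both reward variances are at most $1$ and $\Delta\le1$. The policy switches arms at most $M$ times. If $M\ge\log_2\log T$, then $R_T\le112e\sqrt T$.*

A 1-sub-Gaussian variable has variance at most 1, so Theorem A contains the regret guarantee of Theorem P. To my knowledge, it is the first upper bound that matches the lower bound for all $M$. Its proof, in Section 2, needs no confidence intervals, tail bounds or union bounds, and the grid is given in closed form.

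Theorem P also names a particular policy. Section 3 proves it for exactly that policy. A single geometric sum replaces the maximal inequality and the testing lemmas, and a change of variables gives a short analysis of the grid. Sections 2 and 3 are independent, and neither uses any result of [1].

**Credit for ideas.** The allocation rule in Section 2 is a deterministic form of the inverse-gap weighting of Abe and Long [5]; see also Foster and Rakhlin [6]. Simchi-Levi and Xu [7] run this rule in epochs and analyze it by a high-probability induction over the epochs. Here the induction is a scalar recursion for a variance, which is why no logarithm appears. Choosing the grid so that the last batch dominates, to save a factor of $M$, is also done by Ma, Chen and Scarlett [8] for kernelized bandits.

## 2. Proof of Theorem A

### The policy

Fix integers $1=n_0\le n_1\le n_2\le\cdots$ and put $Z_0=0$. Batch $m$ has $2n_m$ rounds and is played as follows.

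1. Pull each arm
$$N_m=\Big\lceil \frac{n_m}{1+|Z_{m-1}|}\Big\rceil$$
times. Note that $1\le N_m\le n_m$.
2. In the remaining rounds, pull arm 1 if $Z_{m-1}>0$ and arm 2 if $Z_{m-1}<0$. No rounds remain if $Z_{m-1}=0$.
3. Set $Z_m=\sqrt{n_m}\,(\hat\mu_1-\hat\mu_2)$, where $\hat\mu_i$ is the average of the $N_m$ rewards of arm $i$ from step 1.

The rule is symmetric in the two arms.

**Lemma 1.** *For every $m\ge0$, the regret in batch $m+1$ is at most $14\,n_{m+1}/\sqrt{n_m}$.*

*Proof.* Put $\theta_m=\Delta\sqrt{n_m}$ and $V_m=\mathbb E(Z_m-\theta_m)^2$. For $m\ge1$, conditionally on the earlier batches, $Z_m$ has mean $\theta_m$ and variance at most $2n_m/N_m\le2+2|Z_{m-1}|$. Hence
$$V_m\le 2+2\theta_{m-1}+2\sqrt{V_{m-1}}\le 4+2\theta_{m-1}+\tfrac12V_{m-1}.$$
Since $V_0=\Delta^2\le1$ and $\theta_m$ is nondecreasing, induction gives
$$V_m\le 8+4\theta_m. \tag{1}$$

Let $p=1/(2+2Z_m)$ if $Z_m\ge0$, and $p=1$ otherwise. Batch $m+1$ pulls arm 2 at most $2n_{m+1}p+1$ times. Put $r=\theta_m\,\mathbb Ep$. We have $pZ_m\le\frac12$ and $p^2\le p\le1$, so Cauchy–Schwarz and (1) give
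$$r=\mathbb E[pZ_m]+\mathbb E[p(\theta_m-Z_m)]\le\tfrac12+\sqrt{(8+4\theta_m)\,\mathbb Ep}\le\tfrac12+\sqrt{8+4r}.$$
Thus $r\le13/2$. The regret in the batch is therefore at most
$$\Delta\,(2n_{m+1}\mathbb Ep+1)\le \frac{13\,n_{m+1}}{\sqrt{n_m}}+1\le\frac{14\,n_{m+1}}{\sqrt{n_m}}.\qquad\square$$

### The grid

For $0\le m\le M$, put
$$w_m=4^{m-M}\,T^{\beta(2-2^{1-m})},\qquad n_m=\lceil w_m\rceil .$$
The numbers $w_m$ increase from $w_0<1$ to $w_M=T$, and
$$w_m/\sqrt{w_{m-1}}=2^{m-M+1}\,T^\beta .$$

Let $s$ be the last index with $w_s\le1$. Run the policy with the sequence $1=n_s\le\dots\le n_M$, starting from $Z_s=0$. This uses at most $M$ batches, of total length at least $T$. Stop at round $T$, which can only decrease the regret. For $m>s$ we have $n_m\le2w_m$ and $n_{m-1}\ge w_{m-1}$, so Lemma 1 gives
$$R_T\le 28\sum_{m=s+1}^M2^{m-M+1}\,T^\beta\le112\,T^\beta .$$

If $2^M\ge\log T$, then $T^\beta\le T^{1/2+2^{-M}}\le e\sqrt T$. Finally, the order of pulls within a batch played no role. Group them by arm, starting with the arm on which the previous batch ended. This gives at most one switch per batch and proves Theorem A. $\square$

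## 3. Theorem P for the original policy

In this section the rewards are 1-sub-Gaussian, meaning that $\mathbb Ee^{\xi(Y-\mathbb EY)}\le e^{\xi^2/2}$ for all real $\xi$.

### The policy

Fix even times $2\le t_1<\dots<t_{M-1}<T$. Let $D_m$ be the average of the first $t_m/2$ rewards of arm 1 minus the corresponding average for arm 2. This is defined whether or not these rewards are observed. Put
$$b_m=8\sqrt{\log(2T/t_m)/t_m}.$$

The explore-then-commit policy of [1] pulls the arms equally often in each batch until it commits. It commits at the first $t_m$ with $|D_m|>b_m$, and at $t_{M-1}$ at the latest. From then on it pulls the arm that had the larger average.

The following lemma uses the case split of [1, Proposition 1].

**Lemma 2.** *Suppose that $t_{m+1}\ge2t_m$ for $m\le M-2$. Let $k$ be the least $m\le M-2$ with $\Delta\ge2b_m$, or $k=M-1$ if there is none. Then*
$$R_T\le\tfrac32\Delta t_k+T\Delta e^{-t_{M-1}\Delta^2/8}.$$

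*Proof.* Suppose that $D_m>\Delta-b_m$ for all $m\le k$, and that $D_{M-1}>0$. Then no decision up to time $t_k$ selects arm 2. The policy has committed by time $t_k$, because either $k=M-1$ or $D_k>b_k$. So it pulls arm 2 at most $t_k/2$ times.

The Chernoff bound gives $\mathbb P(D_m\le\Delta-b)\le e^{-t_mb^2/8}$ for $b\ge0$. Hence the supposition fails with probability at most
$$\sum_{m\le k}\frac{t_m}{2T}+e^{-t_{M-1}\Delta^2/8}\le\frac{t_k}T+e^{-t_{M-1}\Delta^2/8}.$$
Failure costs at most $T\Delta$. $\square$

### The grid

Put $L=\log(2T)/(2^M-1)$. The hypothesis of Theorem P gives $L\ge6$. The minimax grid of [1] is defined by
$$a=(2T)^\beta(15L)^\alpha,\qquad u_1=a,\qquad u_{m+1}=a\sqrt{\frac{u_m}{\log(2T/u_m)}},$$
where $t_m$ is $u_m$ rounded down to an even integer, for $m\le M-1$.

**Lemma 3.** *We have $\log(2T/u_m)\ge3$ for $m\le M-1$, and $u_{m+1}\ge2u_m$ for $m\le M-2$. Moreover, $2T/\sqrt{u_{M-1}}\le a$.*

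*Proof.* Let $\lambda=\log(15L)\le L$. Since $0\le\alpha\le\frac14$,
$$c:=\log\frac{a^2}{2T}=L+2\alpha\lambda\in[L,\tfrac32L].$$
Put $x_m=\log(2T/u_m)$ and $y_m=x_m+c$. The recursion becomes
$$y_1=2^{M-1}L+\alpha\lambda,\qquad 2y_{m+1}=y_m+\log x_m. \tag{2}$$

By induction, $y_m\ge2^{M-m}L$ for $m\le M-1$. Indeed, this inequality gives $x_m\ge2L-c\ge3$, and hence $y_{m+1}\ge y_m/2$. This proves the first claim. The second follows from $u_mx_m\le2T$, which gives $u_{m+1}/u_m=a/\sqrt{u_mx_m}\ge e^{c/2}\ge2$.

For the third, let $y=y_{M-1}$ and $q=\sum_{j=1}^{M-2}2^{-j}=1-2^{2-M}$. The definition of $\alpha$ says that $(4-2^{2-M})\alpha=q$, so $2^{2-M}y_1=2c-q\lambda$. Also $x_{M-1-j}\le y_{M-1-j}\le2^jy$ and $\sum_{j=1}^{M-2}j2^{-j}\le2q$. Unrolling (2) therefore gives
$$y-2c=\sum_{j=1}^{M-2}2^{-j}\log\frac{x_{M-1-j}}{15L}\le q\log\frac{4y}{15L}\le q\log\frac y{2c}\le\frac q{2c}\,(y-2c).$$
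As $q<2c$, this forces $y\le2c$, which is the third claim. $\square$

### Proof of Theorem P

By Lemma 3, we have $u_m/2\le t_m\le u_m<T$ and $t_{m+1}\ge2t_m$. Thus Lemma 2 applies. For $m\le M-2$,
$$b_m\le8\sqrt{2(x_m+\log2)/u_m}\le16\sqrt{x_m/u_m}=16a/u_{m+1}.$$

If $k\ge2$, then $\Delta<2b_{k-1}$, so $\Delta t_k\le32a$. If $k=1$, then $\Delta t_k\le a$. Maximizing the remaining term over $\Delta$ gives
$$T\Delta e^{-t_{M-1}\Delta^2/8}\le\frac{2T}{\sqrt{e\,t_{M-1}}}\le\frac{2T}{\sqrt{u_{M-1}}}\le a.$$
Consequently,
$$R_T\le49a\le196\,T^\beta\log^\alpha\!\big(T^{1/(2^M-1)}\big).$$

If at least $\log_2\log T$ batches are available, use the largest $M$ with $2^M\le\log(2T)/6$, as in [1]. When this $M$ is at least 2, we have $L\le16$, so $a=e^{c/2}\sqrt{2T}=O(\sqrt T)$. Otherwise $T<e^{24}$, and the trivial bound $R_T\le T$ suffices. $\square$

At $\Delta=1$, the first batch of this policy already costs $t_1/2\ge a/4$. So the logarithm cannot be removed for the original policy on its original grid.

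## 4. Two complements

Neither result in this section is needed above.

### Theorem A is sharp

We recall the two-point argument of [1, 2]. Consider any policy with grid $t_1<\dots<t_M=T$, and set $t_0=1$. Let $R^*$ be its worst regret over unit-variance Gaussian arms with gap at most 1.

Fix $m$, put $\Delta=t_{m-1}^{-1/2}$, and compare the mean vectors $(\Delta,0)$ and $(0,\Delta)$. The first $t_m$ actions depend on at most $t_{m-1}$ rewards. By the chain rule, their two laws have Kullback–Leibler divergence at most $t_{m-1}\Delta^2/2=\frac12$. By Pinsker's inequality, their total variation distance is at most $\frac12$.

For each of these actions, the two error probabilities therefore sum to at least $\frac12$. Hence $t_m\le4R^*\sqrt{t_{m-1}}$, and iterating gives $T\le(4R^*)^{1/\beta}$. Together with Theorem A, this shows that
$$\tfrac14T^\beta\le\inf_{M\text{-batch policies}}\ \sup R_T\le112\,T^\beta$$
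for all $M$ and $T$. The supremum may be taken over unit-variance Gaussian rewards, 1-sub-Gaussian rewards, or all rewards of variance at most 1, in each case with gap at most 1.

### The gap-dependent bound

Lemma 2 also gives the other principal upper bound of [1], its Theorem 2. Let $2\le M\le\log(T/\log T)$ and $g=2(T/\log T)^{1/M}\ge2e$. Let $t_m$ be $g^m$ rounded down to an even integer, for $m\le M-1$, and discard any points that are at least $T$. Then $2t_m\le t_{m+1}\le2gt_m$. For $\Delta>0$, put $z=T\Delta^2$ and $\ell(z)=\max(1,\log z)$.

If $k\ge2$, the inequality $\Delta<2b_{k-1}$ says that $v=\Delta^2t_{k-1}$ satisfies $v<256\log(2z/v)$. Hence $v\le256\,\ell(z)$, and so $\Delta^2t_k\le512g\,\ell(z)$. The last bound also holds for $k=1$.

The last retained point $t$ satisfies $8T/t\le\rho:=16g\log g$. If a point was discarded, this follows from $T\le2gt$. Otherwise it follows from $T/t\le2^{1-M}g\log T$ and $\log T\le2M\log g$. Since $\ell(z)$ and $z/\ell(z)$ are nondecreasing,
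$$ze^{-z/\rho}\le\min(z,\rho)\le\frac{\rho}{\log\rho}\,\ell(z)\le16g\,\ell(z).$$
Lemma 2 now yields
$$R_T\le1568\Big(\frac T{\log T}\Big)^{1/M}\frac{\ell(T\Delta^2)}{\Delta}.$$
Together with the trivial bound $R_T\le T\Delta$, this is Theorem 2 of [1].
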